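\documentclass[aps,pre]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\begin{document}

\title{Survival Probability for the Stadium Billiard Beyond Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouncing ball orbits make the survival probability of the open stadium billiard decay like $C/t$. We determine the next term rigorously, for every stadium and for holes of any fixed size that avoid the ends of the straight sides. For a hole on a straight side this term is $D(t)/t^{2}$, where $D$ is an explicit sawtooth function and not, as had been proposed, a constant. For holes on the semicircles, of radius $r$, it is larger and equals $4BrC(\ln t)/t^{2}$. The number $B\approx3.45$ is obtained in closed form and depends neither on the holes nor on the shape of the stadium.
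\end{abstract}
\maketitle

\section{Introduction}

The stadium, bounded by two semicircles and two parallel segments, is the standard example of a chaotic billiard with focusing walls. Bunimovich proved that it is ergodic for every positive length of the segments \cite{Bu79,CM}. It is also intermittent, since a particle moving almost perpendicularly to the segments bounces between them for a long time. A visit to a semicircle changes the small angle of such a particle by a factor of at most three \cite{Lee}, and Armstead, Hunt and Ott \cite{AHO} modelled the successive angles by a random walk.

For the closed stadium the consequences are well understood. Markarian \cite{Mar} and Chernov and Zhang \cite{CZ05,CZ08} proved polynomial decay of correlations. B\'alint and Gou\"ezel \cite{BG} proved a non-standard limit theorem, in which the random walk produces the factor $(4+3\ln3)/(4-3\ln3)$.

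For the open stadium, Dettmann and Georgiou \cite{DG} placed a hole on a straight side and calculated the constant $C$ in the law $P(t)\sim C/t$ for the survival probability, taking for granted that the chaotic orbits are negligible. In their equation (33) they proposed $P(t)=C/t+D/t^{2}+o(t^{-2})$, with a constant $D$ to be found by a numerical fit. They left holes on the arcs as a problem for further work. Related calculations followed for stadia with two holes, mushrooms and drivebelts \cite{DGlater}; see also the review \cite{Det}. More recently, rigorous escape rates and expansions have been obtained for intermittent maps \cite{Su,BS}. Bunimovich billiards are deferred in Ref.~\cite{Su} to separate work, and we know of no earlier determination of a correction term for the stadium.

In this paper we find that term for both positions of the hole. On a straight side no constant $D$ exists, and we calculate the periodic function that replaces it. On the arcs the correction has order $(\ln t)/t^{2}$. The leading constant in this second case is the one that the random walk suggests, but the coefficient of the correction contains a correlation between successive reflections that the random walk misses.

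Section II sets up the problem and section III controls the chaotic orbits. Section IV treats a hole on a straight side, and sections V and VI treat holes on the arcs. The result is stated in section VII and discussed in section VIII. Ergodicity is the only theorem about the stadium that we quote.

\section{Main ideas and Set-up}

The straight sides are $|x|\le a$, $y=\pm r$, and the boundary $\Gamma$ has length $|\Gamma|=4a+2\pi r$. We call the two half discs \emph{caps} and the four points $(\pm a,\pm r)$ \emph{junctions}. The speed is one, and $r=1$ until section VII. The hole $H\subset\Gamma$ is open and its closure contains no junction. In Case I it is an interval $h_1<x<h_2$ of the lower side. In Case II it is a nonempty finite union of intervals on the arcs. The constants implied by $O$, $\lesssim$ and $\asymp$ may depend on $a$ and $H$.

Let $\nu$ be the usual invariant measure on rays, of total mass $2|\Gamma|$ on $\Gamma$. As in Ref.~\cite{DG}, initial conditions are distributed by $\nu/2|\Gamma|$. Then $P(t)$ is the probability of starting outside $H$ and not hitting $H$ up to the physical time $t$. An \emph{excursion} is a trajectory from $H$ to its first return to $H$, with collisions at times $0=t_0<\dots<t_N$. By ergodicity almost every initial condition lies on an excursion. Invariance and time reversal therefore give Kac's formula in the form
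\begin{equation}\label{kac}
2|\Gamma|P(t)=\int_H\#\{0<i<N:\ t_i>t\}\dd\nu .
\end{equation}

A long excursion in Case I visits a cap once, and its collisions can be counted directly. In Case II it makes of order $\ln t$ visits, as its angle decreases to about $1/t$ and then grows again. Each visit causes a bounded mean delay, and these delays add up to the logarithm. Both cases need a precise description of one visit.

An \emph{entry} is a ray passing through $x=\pm a$ into a cap. Let $\Sigma$ be the set of entries and $F$ the map to the next entry, whose coordinates carry a prime. One \emph{step} of $F$ consists of a cap visit with $j\ge1$ collisions and a crossing of the rectangle with $m\ge0$ collisions. We describe an entry by its direction $e=(\cos\alpha,\sin\alpha)$ and its signed distance $b=\sin\varphi$ from the centre of the cap, measured along $e^\perp=(-\sin\alpha,\cos\alpha)$. Then $\mathrm{d}\nu=\mathrm{d}b\dd\alpha$. If the crossing is unfolded and $\Delta=(\pm2a,\pm2m)$ joins the two centres, then
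\begin{equation}\label{map}
\alpha'=\alpha+j(\pi+2\varphi),\qquad b'=b-\Delta\cdot e'^\perp .
\end{equation}
Collisions on an arc are $\pi-2|\varphi|$ apart, so $(j-1)(\pi-2|\varphi|)\le\pi\le(j+1)(\pi-2|\varphi|)$. Hence $1/(j+1)\le\cos\varphi\lesssim1/j$, and cap visits have bounded duration.

Let $\theta\in(0,\pi/2]$ be the angle between the ray and the vertical, and put $p=a\cot\theta$ and $q=1+p$. The \emph{phase} $s$ is the height of the entry point, rescaled to run from $0$ to $1$ in the direction of vertical motion. The phase $\bar s$ of the exit point is defined in the same way, so that $\bar s+p'=m+s'$. Summing over both caps and both vertical directions,
\begin{equation}\label{meas}
\mathrm{d}\nu=8\sin\theta\dd\theta\dd s=8a^2(a^2+p^2)^{-3/2}\dd p\dd s .
\end{equation}

Suppose that $\theta<\pi/6$ and, by symmetry, that the ray moves up and to the right. Then $\sin\varphi=(2s-1)\sin\theta$. A reflected ray leaves the cap when it moves to the left with $|b|<\sin\theta'$. Thus (\ref{map}) gives exactly
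\begin{equation}\label{exact}
\theta'=\begin{cases}\theta-2\varphi,& \varphi<\theta/3\quad(j=1),\\ 4\varphi-\theta,&\varphi>\theta/3\quad(j=2),\end{cases}
\qquad 2\bar s-1=(-1)^{j-1}\frac{\sin\varphi}{\sin\theta'} .
\end{equation}
In particular $\theta/3\le\theta'\le3\theta$, and by time reversal $q'\asymp q$ on all of $\Sigma$. On each of the two branches, $\theta'/\theta$ and $\bar s$ are analytic in $(s,\theta^2)$. The branches meet at $s=2/3+O(p^{-2})$, and
\begin{equation}\label{expand}
p'=pA(s)+O(p^{-1}),\qquad j+\bar s=s+c(s)+O(p^{-2}),
\end{equation}
where
\begin{equation}\label{Ac}
\begin{aligned}
A&=\frac1{3-4s},& c&=\frac12+\frac{A+A^{-1}}4 &&\text{for }0\le s\le\tfrac23,\\
A&=\frac1{8s-5},& c&=\frac74-\frac{A+A^{-1}}8 &&\text{for }\tfrac23\le s\le1.
\end{aligned}
\end{equation}
These expansions may be differentiated on each branch. Both $A$ and $c$ extend continuously with period one, and $\mathrm{d}c/\mathrm{d}s=A^2-1$. The map $s\mapsto-s-c(s)\bmod1$ is an involution of each branch. If $s$ is uniform, then $1/A$ is uniform on $[1/3,3]$. Integrating over one period,
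\begin{equation}\label{moments}
\begin{gathered}
\kappa:=\int A=\tfrac34\ln3,\qquad \gamma:=-\int\ln A=\tfrac54\ln3-1,\qquad \int A^{-1}=\tfrac53,\qquad \int A^2=1,\\
\int A^{1/2}=\int A^{3/2}=\tfrac{\sqrt3}2,\qquad
\int c=\int A^2c=\tfrac98+\tfrac3{32}\ln3,\qquad \int Ac=\tfrac14+\tfrac{11}{16}\ln3 .
\end{gathered}
\end{equation}

Finally, let $2R$ be the duration of a step. For large $p$ we have $R=j\cos\varphi+(\bar s-\frac12)\cos\theta'-(s-\frac12)\cos\theta+a/\sin\theta'$, so that
\begin{equation}\label{time}
R=p'+c(s)+O(1/q),\qquad R=j+m+s'-s+O(j/q),\qquad R\asymp q .
\end{equation}
For bounded $p$ these three relations are trivial, so they hold on all of $\Sigma$.

\section{Escape from the chaotic region}

We use the method of standard pairs and growth lemmas \cite{CM,CD}. The expansion, distortion and complexity estimates behind it are due, for the stadium, to Refs.~\cite{Mar,CZ05,CZ07}. We need a weighted version with a hole, and so we include the proofs.

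A \emph{beam} $W$ is a curve $\alpha=\alpha(b)$ in $\Sigma$, over an interval of length $|W|$, together with a probability density $w(b)$, such that
\[
0\le\alpha_b\le K_1/q,\qquad|\alpha_{bb}|\le K_2,\qquad|(\ln w)_b|\le K_3 .
\]
Subscripts $b$ and $s$ denote derivatives along the curve. The \emph{plane waves} $\alpha=\mathrm{const}$, with uniform density, are beams and they disintegrate $\nu$. On any beam $|q_b|\lesssim q$ and $|b|\lesssim1/q$. It follows that $|W|\lesssim1/q$, and that both $p$ and the entry point have bounded total variation. We write $q(W)=\sup_Wq$.

Put $d=\Delta\cdot e'=2a\sin\theta'+2m\cos\theta'\asymp q'$. Differentiating (\ref{map}) along a beam gives
\[
G:=\frac{\mathrm{d}\alpha'}{\mathrm{d}b}=\alpha_b+\frac{2j}{\cos\varphi},\qquad \Lambda:=\frac{\mathrm{d}b'}{\mathrm{d}b}=1+Gd .
\]
Hence $\Lambda\ge\Lambda_0>1$ and $\Lambda\gtrsim qj^2$. The image curve, with density proportional to $w/\Lambda$, satisfies
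\[
\alpha'_{b'}=\frac G\Lambda\le\frac1d,\qquad
|\alpha'_{b'b'}|=\frac{|G_b-(b-b')G^3|}{\Lambda^3}\le\frac{K_2}{\Lambda_0^3}+\frac3{d^3},\qquad
|(\ln w')_{b'}|\le\frac{K_3}{\Lambda_0}+\frac{K_2+1}d+\frac2{d^2}.
\]
We choose $K_1$, $K_2$ and $K_3$ large, in this order. Smooth pieces of the image of a beam are then beams.

By (\ref{map}), a variation with $\dot b,\dot\alpha\ge0$, not both zero, keeps this property. At distance $u$ beyond the midpoint of its current chord of the circle, the ray is displaced by $\dot b+u\dot\alpha$. Every collision has $u>0$, and we obtain the following transversality property.
\begin{itemize}
\item[(T)] Under such a variation, every later collision point moves with nonzero velocity.
\end{itemize}

Call the junctions and the endpoints of $H$ \emph{marked points}. Remove from $W$ the rays that hit $H$ or a marked point in the next step. The images of the remaining components are the \emph{children} of $W$. By (T), only countably many rays are removed without hitting $H$. A random ray of $W=W_0$ thus determines a Markov chain of beams $W_0,W_1,\dots$, which ends on escape. We write $\E_W$ or $\E$ for its expectation. Let $2\sigma_k$ be the time of the $k$th entry. The first variation of the length of a billiard path involves only its endpoints, so $\sigma_k$ varies by $O(1)$ along $W_k$, uniformly in $k$.

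A beam with large $p$ can be parametrized by $s$. The defining inequalities give $p_s,p_{ss}=O(1)$, and the density in $s$ has logarithmic derivative $O(1/p)$. By (\ref{expand}), on each branch the function $S=j+\bar s+p'=j+m+s'$ satisfies
\begin{equation}\label{S}
S_s=pA_s+O(1),\qquad S_{ss}=pA_{ss}+O(1),\qquad \Lambda=4jm\,(1+O(1/p)).
\end{equation}
Thus $S$ is monotone on each branch, and there is at most one child for each $j\in\{1,2\}$ and each integer $m$ between $p/3-O(1)$ and $3p+O(1)$.

For $\beta\in\{\frac12,1,\frac32\}$ put $Z_\beta(W)=q(W)^{\beta-1}/|W|\gtrsim q^\beta$, with $Z_\beta=0$ after escape, and write $Z=Z_1$.

\begin{lemma}\label{growth}
There is $\lambda<1$ such that $\E_WZ_\beta(W_k)\lesssim\lambda^kZ_\beta(W)+1$. This also holds when $H$ is empty.
\end{lemma}

\begin{proof}
Let $\Theta_k(W)=\sum_V(q(V)/q(W))^{\beta-1}/\Lambda_V$, where $V$ runs over the $k$th generation and $\Lambda_V$ is the least expansion of $F^k$ on the preimage of $V$. Since $w\lesssim1/|W|$, we have $\E Z_\beta(W_k)\le K\Theta_k(W)Z_\beta(W)$ with $K$ independent of $k$. Fix $k$ and let a sequence of beams shrink to a point of the closure of $\Sigma$. There are three cases.

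(i) $\theta\to0$. By (\ref{S}) and (\ref{moments}),
\[
\limsup\Theta_1\le\Big(\frac14+\frac18\Big)\int_{1/3}^3u^{\beta-2}\dd u=\int A^\beta\le\frac{\sqrt3}2 .
\]
The children are again in this case, so $\limsup\Theta_k\le(\sqrt3/2)^k$.

(ii) $|b|\to1$. If the cap carries a hole, there are no children. Otherwise the rays with a given $j$ form an interval, since the collision points on the circle move monotonically. These rays leave the cap almost horizontally along a straight side, so that $|b'|\to1$. Their signed distance from each marked point ahead is monotone in $b$, so there are boundedly many children for each $j$. Hence $\Theta_1\lesssim\sum_{j\ge j_0}j^{-2}$ with $j_0\to\infty$, and $\Theta_k\to0$.

(iii) In the remaining case the limit ray meets the interior of the table and is not a bouncing ball orbit. It hits marked points $O(k)$ times in $k+1$ steps. The billiard map is a homeomorphism on the rays that meet the interior, so nearby rays can hit marked points only at the same collisions. For each such collision, the rays that do so form a simple curve, namely the preimage of a pencil. This curve is semialgebraic, so near the limit ray it consists of two smooth arcs. By (T), an arc lying in $\Sigma$ has negative slope and meets a beam at most once. The $k$th generation therefore has $O(k)$ members. The expansions of the first and last steps absorb the weight $(q(V)/q(W))^{\beta-1}$, and so $\limsup\Theta_k\lesssim k\Lambda_0^{-k}$.

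By compactness there are $k$ and $\delta$ such that $K\Theta_k\le\frac12$ whenever $|W|<\delta$. Subdividing longer beams shows that $\E Z_\beta(W_k)\lesssim1$ for them. In the same way $\Theta_1\lesssim1$ for all beams. Iteration completes the proof.
\end{proof}

\begin{lemma}\label{escape}
If $H$ is not empty, there is $\lambda<1$ such that $\E_WZ_\beta(W_k)\lesssim\lambda^kZ_\beta(W)$.
\end{lemma}

\begin{proof}
We first show that on every $C^1$ curve $W\subset\Sigma$ with $\alpha_b\ge0$ some ray hits $H$.

In the closed stadium, the $k$th generation of the plane waves partitions $\Sigma$ into beams. Lemma \ref{growth} gives $\int Z\dd\nu\lesssim1$ for this partition. The points within $b$-distance $\epsilon$ of an end of their beam therefore have measure at most $K\epsilon$, uniformly in $k$. Fix a closed disc in the interior of the set of entries that hit $H$ in the next step. By ergodicity, all points outside a set of measure $o(1)$, as $k\to\infty$, were in this disc between $k/2$ and $k$ steps earlier. At that time the preimage of their beam had diameter $O(\Lambda_0^{-k/2})$, so the whole beam has hit $H$.

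Now reverse time, $(b,\alpha)\mapsto(-b,\alpha+\pi)$. Outside a set of measure $K\epsilon+o(1)$, every ray leaving a cap is the midpoint of a nonincreasing graph of $b$-length $2\epsilon$, all of whose rays go on to hit $H$.

Suppose that no ray of $W$ hits $H$. On leaving the cap, its $i$th generation forms disjoint increasing curves, of slope $G\ge2$ and total $b$-length at least $\Lambda_0^i|W|$. Choose finitely many compact subarcs that carry half of this length. For small $\epsilon$, the points within horizontal distance $\epsilon/2$ of these subarcs have measure at least $\epsilon\Lambda_0^i|W|$. Take $i$ large, then $\epsilon$ small, then $k$ large. One of these points is the midpoint of a nonincreasing graph as above, and that graph crosses the neighbouring increasing curve. This is a contradiction.

Beams with $|W|\ge\delta$ are precompact in $C^1$, and hitting $H$ is an open condition. Hence all of them lose a fixed fraction of their mass within a fixed number of steps. By Lemma \ref{growth} we can therefore choose $K_0$, $k$ and $\epsilon>0$ so that $\E Z_\beta(W_k)\le Z_\beta(W)/2+K_0$ for all beams, and so that beams with $Z_\beta\le4K_0$ lose a fraction $\epsilon$ in $k$ steps. The function $1+\epsilon Z_\beta/6K_0$, set to zero after escape, then contracts in expectation by a fixed factor every $k$ steps.
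\end{proof}

On a beam, $R,m\lesssim q\lesssim Z$ and $\E_Wj\lesssim|W|^{-1}\int(1-b^2)^{-1/2}\dd b\lesssim Z$. Summing over the steps begun before escape,
\begin{equation}\label{tail}
\E_W\sum_{i\ge k}(R_i+j_i+m_i)\lesssim\lambda^kZ(W).
\end{equation}

\section{Case I: Hole on a straight side}

Fix a small $\theta_0$ with $4\tan3\theta_0<h_2-h_1$. A ray with $\theta<3\theta_0$ cannot cross the rectangle without hitting $H$. By (\ref{exact}), a long excursion that ever has $\theta<\theta_0$ in the rectangle therefore makes exactly one cap visit. The other excursions have steps of bounded duration. Their contribution to (\ref{kac}) is exponentially small in $t$, as we see by integrating (\ref{tail}) over the plane waves.

Consider the excursions with a single visit to the right cap, parametrized by their entry. Put
\[
L=a-h_2,\qquad z=\tfrac L2\cot\theta,\qquad z'=\tfrac L2\cot\theta',\qquad n=\lfloor t/2\rfloor .
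\]
For each vertical direction of entry the measure is $\frac12L^2(z^2+L^2/4)^{-3/2}\dd z\dd s$. Only $\theta=O(1/t)$ matters. There are $O(1/\theta)$ flights, each of length $2+O(\theta^2)$, so $t_i=2i+O(1/t)$. If the distance from $t$ to $2\mathbb Z$ is at least $K/t$, with $K$ large, the integrand of (\ref{kac}) is therefore exactly $(N-1-n)_+$.

Let $m_1$ and $m_2$ be the numbers of collisions before and after the cap visit, not counting those at $H$, so that $N=m_1+j+m_2+1$. The excursion starts within $4\tan\theta$ of the edge $h_2$, which means that $z<m_1+s<z+2$. Similarly $z'<m_2+1-\bar s<z'+2$. With $x_1=z-s$ and $x_2=z'-1+\bar s$, each $m_i$ is $\lceil x_i\rceil$ or $\lceil x_i\rceil+1$. The two vertical directions of entry give the two values of $m_1$, and $m_2$ is then fixed because $N$ is even.

Put $Q=\lceil x_1\rceil+\lceil x_2\rceil+j+1$. The two values of $N$ are $Q$ and $Q+2$ if $Q$ is even, and both are $Q+1$ if $Q$ is odd. The two integrands thus add up to $2(Q-n)_++O(\one_{Q=n})$. By (\ref{expand}),
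\[
Q=z(1+A(s))+c(s)+1+\psi(x_1)+\psi(x_2)+O(1/z),\qquad\psi(x)=\lceil x\rceil-x-\tfrac12 .
\]
The region $z+z'=n+O(1)$ has measure $O(n^{-3})$, and the error $O(1/z)$ also contributes $O(n^{-3})$. The integral of $\psi(x_1)$ over $z+z'>n$ is $O(n^{-3})$, since $\psi$ is periodic with mean zero and the density decreases in $z$. By time reversal the same is true of $\psi(x_2)$. We may replace the density by $\frac12L^2z^{-3}$ at the same cost. Using
\begin{equation}\label{basic}
\int_0^\infty(vz-n)_+\,z^{-3}\dd z=\frac{v^2}{2n}
\end{equation}
and (\ref{moments}), the right cap contributes
\[
\frac{L^2}2\int_0^1\frac{(1+A)^2}{n-1-c}\dd s+O(n^{-3})=\frac{(1+\kappa)L^2}{n-\omega}+O(n^{-3}),
\]
where
\begin{equation}\label{omega}
\omega=1+\frac{\int(1+A)^2c}{\int(1+A)^2}=\frac{76+49\ln3}{32+24\ln3}.
\end{equation}
The left cap gives the same with $L=a+h_1$. For the stated values of $t$ we conclude that
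\begin{equation}\label{flat}
P(t)=\frac{(1+\kappa)\big((a+h_1)^2+(a-h_2)^2\big)}{2|\Gamma|\,(\lfloor t/2\rfloor-\omega)}+O(t^{-3}).
\end{equation}

\section{Case II: Holes on the arcs}

In this section we find the distribution of the escape time from a single beam. Call a beam \emph{deep} if $q(W)\ge M$. The constant $M$ will be large, and in particular rays with $q\ge M/16$ meet the arcs too close to the junctions to escape. Call a beam \emph{full} if its entry points sweep the whole diameter of the cap. Put $Y(W)=1$ if $W$ is full and $Y(W)=Z(W)$ otherwise, and write $Y_k=Y(W_k)$.

By (\ref{S}), a beam with large $q$ has at most four children that are not full. Each contributes $O(Z/q)$ to $\E Y_1$. Since $Z\gtrsim q$, with $Z\asymp q$ for full beams, we have
\begin{equation}\label{Y}
\E_WY_1\lesssim1+Y/q,\qquad \one_{W\text{ not full}}\lesssim Y/q ,
\end{equation}
with constants independent of $M$.

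\begin{lemma}\label{sum}
Let $\ell$ be a stopping time such that $W_k$ is deep for $k<\ell$. Let $g_k\in[0,1]$ be determined by $W_0,\dots,W_k$, with $g_{k+1}\le Kg_k$ for $k<\ell$. Suppose that, for $k<\ell$ and $W_k$ full, the conditional mean of $g_{k+1}$ is always at most $(1-\epsilon)g_k$, or else always at least $(1+\epsilon)g_k$. If $M$ is large, depending on $K$ and $\epsilon$, then $\E\sum_{k<\ell}g_kY_k\lesssim Y_0$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is bounded. Put $E_1=\E\sum_{k<\ell}g_k$ and $E_2=\E\sum_{k<\ell}g_kY_k$. Summing the increments of $g_k$ and using (\ref{Y}) gives $E_1\lesssim1+E_2/M$. The first inequality in (\ref{Y}) gives $E_2\lesssim Y_0+E_1+E_2/M$. These imply the claim.
\end{proof}

Since $\int A^{-1}=5/3$, the lemma applies to $g_k=1/q(W_k)$. Let $\ell_0$ be the first generation that is not deep. It can equal $k+1$ only if $q(W_k)\le4M$, so (\ref{Y}) yields
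\begin{equation}\label{exit}
\E\sum_{k<\ell_0}Y_k/q_k\lesssim Y_0,\qquad \E Z(W_{\ell_0})\asymp\E Y_{\ell_0}\lesssim Y_0 .
\end{equation}
Here $p_k,q_k,s_k$ are the coordinates of the $k$th entry.

If the phases were independent and uniform, $\xi_k=p_k(A(s_k)-\kappa)$ would have mean zero. They deviate from this by $O(1/p_k)$, which is enough to give $\xi_k$ a mean of order one. Define
\begin{equation}\label{I}
I=\int_0^1\big[c(3s)A(s)-c(s)A(3s)\big]\dd s .
\end{equation}

\begin{lemma}\label{corr}
For every beam with large $q$, we have $\E_W\xi_0=O(Y)$ and $\E_W\xi_2=\frac38I+O(Y/q)$.
\end{lemma}

\begin{proof}
On a full beam the density of $s$ is $w=1+O(1/p)$, and on any other beam $|\xi_0|\lesssim q\lesssim Y$. This proves the first claim. Together with (\ref{Y}), it proves the second claim when $W$ is not full. When $W$ is full, it shows that the children that are not full contribute $O(1/q)$.

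Let $V$ be a full child of a full beam $W$. The exit phase $\bar s$ is constant up to $O(1/p)$ on its preimage. Hence on $V$ we have $p=p_*+s+O(1/p)$, where $p_*=m-\bar s$ refers to the step that produced $V$. Let $\Psi$ be the periodic primitive of $A-\kappa$ with mean zero. The mean of $\xi_2$, given $W_1=V$, is
\[
\int_0^1p'w\,(A(S)-\kappa)\dd s=\int_0^1f\dd\Psi(S),\qquad f=\frac{p'w}{S_s}.
\]
By (\ref{S}), $f$ agrees in $C^1$, up to $O(1/p)$, with $A/A_s$. This equals $\frac34-s$ on the first branch and $\frac58-s$ on the second. We integrate by parts on each branch. The remaining integral is $\int\Psi(S)\dd s+O(1/p)$, which is $O(1/p)$ by a second integration by parts. At $s=0$, $\frac23$ and $1$, equation (\ref{expand}) gives $S=(p_*+1)/3$, $3p_*$ and $(p_*+2)/3$, modulo one and up to $O(1/p)$. The boundary terms are therefore $J(p_*)+O(1/p)$, where
\[
J(u)=\frac18\Psi(3u)-\frac34\Psi\Big(\frac{u+1}3\Big)-\frac38\Psi\Big(\frac{u+2}3\Big).
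\]

We now average over $V$. Three consecutive children have consecutive values of $m$, equal values of $\bar s$ up to $O(1/p)$, and equal probabilities up to a factor $1+O(1/p)$. We may thus replace $J$ by its average over three integer shifts,
\[
\bar J(u)=\frac18\Psi(3u)-\frac38\sum_{i=0}^2\Psi\Big(\frac{u+i}3\Big),
\]
which has period one and mean zero. Using (\ref{expand}) and the involution $u=-s-c(s)$, we find, up to $O(1/p)$,
\[
\E_W\xi_2=\int_0^1\bar J(-s-c(s))\dd s=\int_0^1\bar J\,(1+c_u)\dd u=-\int_0^1c\,\bar J_u\dd u .
\]
Since $\bar J_u=\frac38A(3u)-\frac18\sum_{i=0}^2A((u+i)/3)$, the last expression equals $\frac38I$.
\end{proof}

Let $A_1,A_2,\dots$ be independent copies of $A(s)$ with $s$ uniform, and put
\begin{equation}\label{B}
X=\sum_{k\ge1}A_1\cdots A_k,\qquad B=\frac1\gamma\Big(\frac98+\frac3{32}\ln3+\frac{3I}{8(1-\kappa)}\Big).
\end{equation}
Then $\E X=\kappa/(1-\kappa)$, and $\E X^{3/2}<\infty$ by (\ref{moments}) and Minkowski's inequality. Let $2\tau$ be the time from an entry until escape.

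\begin{lemma}\label{one}
Uniformly in the beam $W$, in the point of $W$ at which $p$ is evaluated, and in $T\in\mathbb R$,
\[
\E_W(\tau-T)_+=\E(pX+B\ln q-T)_++O(Y).
\]
\end{lemma}

\begin{proof}
If $W$ is not deep, both sides are $(-T)_++O(Y)$ by (\ref{tail}). Let $W$ be deep.

\emph{The case $T=0$.} Put $\Xi_k=\sigma_k+p_k\E X+B\ln q_k$. For $k<\ell_0$, equations (\ref{expand}) and (\ref{time}) give
\[
\Xi_{k+1}-\Xi_k=\frac{\xi_k}{1-\kappa}+c(s_k)+B\ln A(s_k)+O(1/q_k).
\]
We sum over $k<\ell_0$; the sum is absolutely integrable by (\ref{tail}). Replacing $\xi_k$ by $\xi_{k+2}$ changes $\sum\xi_k$ by $\xi_{\ell_0}+\xi_{\ell_0+1}-\xi_0-\xi_1$, which has mean $O(Y)$. By Lemma \ref{corr} and (\ref{B}), the mean of the new $k$th term, given $W_0,\dots,W_k$, is
\[
\frac{3I}{8(1-\kappa)}+\int c-B\gamma+O(Y_k/q_k)=O(Y_k/q_k).
\]
Thus $\E\Xi_{\ell_0}=\E\Xi_0+O(Y)$ by (\ref{exit}). Moreover $\E|\tau-\Xi_{\ell_0}|\lesssim Y$ by (\ref{tail}) and (\ref{exit}). This proves the case $T=0$.

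\emph{General $T$.} We replace the true steps by independent ones, one at a time, as in Lindeberg's method. Bounded errors in a single step will now be harmless, so we evaluate $\sigma_k$ and $p_k$ at one ray of $W_k$. Put
\[
T_k=T-\sigma_k-B\ln q_k,\qquad u_k=T_k/p_k,\qquad \ell=\min\big(\ell_0,\ \min\{k:T_k\le0\}\big).
\]
For $k<\ell$ we have $p_{k+1}=p_kA(s_k)+O(1)$ and $T_{k+1}=T_k-p_kA(s_k)+O(1)$. Hence $u_{k+1}=u_k/A(s_k)-1+O((1+u_k)/q_k)$.

Let $g_k=(u_k+K)^{-1/2}$ if $u_k>0$, and $g_k=0$ otherwise, where $K$ is a large absolute constant. We check that $g_k$ contracts in the mean on full beams. If $u_k\le2$, then $u_{k+1}<0$ with probability at least $1/32$, while $g_{k+1}\le(1+2/K)^{1/2}g_k$ always. If $u_k>2$, the mean of $g_{k+1}/g_k$ is at most $f(\mu)+O(1/M)$, where
\[
f(\mu)=\int_0^1\big(1+\mu(A^{-1}-1-u_k^{-1})\big)^{-1/2}\dd s,\qquad\mu=\frac{u_k}{u_k+K}\ge\frac2{2+K}.
\]
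The function $f$ is convex and $f(0)=1$. For $u_k$ above an absolute constant, $f(1)<0.9$ by (\ref{moments}), so $f(\mu)\le1-\mu/10$. For $u_k$ below that constant, $\mu$ is small and the slope of $f$ at zero is at most $-1/12$, so $f(\mu)\le1-\mu/24$. Lemma \ref{sum} now gives $\E\sum_{k<\ell}g_kY_k\lesssim Y$. Since $T_{k+1}\le0$ requires $u_k\le4$, and hence $g_k\gtrsim1$, equations (\ref{Y}) and (\ref{exit}) also give $\E Y_\ell\lesssim Y$.

Let $\mathcal V(p,T)=\E(pX-T)_+$. The definition of $X$ and its moment bound imply
\[
\mathcal V(p,T)=\int_0^1\mathcal V(pA,T-pA)\dd s,\qquad|\nabla\mathcal V|\lesssim(1+T_+/p)^{-1/2}.
\]
For $k<\ell$, the increment of $\mathcal V(p_k,T_k)$ is therefore $O(q_kg_k)$. On a full beam the density of $s_k$ is $1+O(1/q_k)$, so the conditional mean of the increment is $O(g_k)$. On every beam that mean is $O(g_kY_k)$. Summing, $\E\mathcal V(p_\ell,T_\ell)=\mathcal V(p_0,T_0)+O(Y)$.

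It remains to show that the conditional mean of $(\tau-T)_+$ at time $\ell$ is $\mathcal V(p_\ell,T_\ell)+O(Y_\ell)$. If $W_\ell$ is not deep, this is the first line of the proof. Otherwise $T_\ell\le0$, and $\tau\ge\sigma_\ell+p_\ell/4\ge T$ for large $M$. Both positive parts can then be dropped, and the case $T=0$ applies.
\end{proof}

\section{Approximating whole excursions}

We cannot apply Lemma \ref{one} at the start of an excursion, because its error would swamp $P(t)$. We apply it in the middle, once forwards and once backwards. In this section $n=t/2$.

For an entry $\x$, let $\iota\x$ be the entry reached by running the preceding crossing backwards. The involution $\iota$ preserves $\nu$ and $p$. Put $\tau_+=\tau$ and $\tau_-=\tau\circ\iota$. The excursion through $\x$ has duration $2\tau_*$, where $\tau_*=\tau_-+p+\tau_++O(1)$.

The entries whose cap visit meets $H$ have bounded $q$, and we take $M$ much larger than this bound. They cut each plane wave in boundedly many intervals. Indeed, for $|b|$ near $1$ every visit to a cap with a hole meets it, and otherwise $j$ is bounded. One step of the closed stadium maps these intervals to a family of beams $W_0$, with $\int Z_{3/2}(W_0)\dd\nu<\infty$ by Lemma \ref{growth}. By ergodicity, these beams and all their descendants in the open stadium partition $\Sigma$ up to a null set, and they disintegrate $\nu$. Along each of them $\tau_-$ varies by $O(1)$. We use this partition to regard $Y$ and $Z_\beta$ as functions on $\Sigma$.

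\begin{lemma}\label{age}
$\int_\Sigma qY\,\one_{\tau_-+q>n}\dd\nu\lesssim1/n$.
\end{lemma}

\begin{proof}
On a plane wave $Y=1$, so Lemma \ref{one} and Markov's inequality bound the probability that $\tau_++q>n$ by $O(\pi_n+1/n)$, where $\pi_n=\min(1,(q/n)^{3/2})$. Applying $\iota$ and (\ref{meas}), we get
\begin{equation}\label{apriori}
\int q\,\one_{\tau_-+q>n}\dd\nu\lesssim1/n .
\end{equation}
On $W_k$ we have $\tau_-+q\asymp\sum_{i\le k}q(W_i)$. Two applications of Lemma \ref{escape} give
\begin{equation}\label{agez}
\int(\tau_-+q)Z_{1/2}\dd\nu\lesssim\sum_{i\le k}\lambda^{k-i}\int Z_{3/2}(W_i)\dd\nu<\infty .
\end{equation}
If $q(W_k)<16M$, then $qY\lesssim Z_{1/2}$ on $W_k$. Otherwise $k\ge2$ and $W_{k-2}$ is deep. By (\ref{Y}), the conditional mean of $q_kY_k$ is then $O(q+Y/q)=O(q+Z_{1/2})$, evaluated on $W_{k-2}$, where $\tau_-+q$ is smaller by at most a constant factor. The integral in the lemma is thus at most a constant times $\int(q+Z_{1/2})\one_{\tau_-+q>\delta n}\dd\nu$, for some $\delta>0$. Now use (\ref{apriori}) and (\ref{agez}).
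\end{proof}

Let $\mathcal A$ be the $\iota$-invariant set on which both $\tau_-+q$ and $\tau_++q$ exceed $n/4$. Since $\E_W(\tau+q)\lesssim q+Y$, Markov's inequality and Lemma \ref{age} give $\nu(\mathcal A)\lesssim n^{-2}$. Attach to each entry the crossing before it and the cap visit after it. If $\tau_*>n$ and this segment meets the middle third of the excursion, then the entry lies in $\mathcal A$. Hence $\sum_{\x\in\mathcal A}q(\x)\gtrsim n$ along every such excursion.

We first pass from collisions to time. By (\ref{time}), the integrand of (\ref{kac}) is $(\tau_*-n)_++O((1+\mathcal D)\one_{\tau_*>n})$, where $\mathcal D$ is the sum of $j/q$ over the entries of the excursion. Let $\mathcal D_+(\x)$ be the same sum from $\x$ onwards. Then $\mathcal D\lesssim\mathcal D_+(\x)+\mathcal D_+(\iota\x)$, and $\E_W\mathcal D_+\lesssim Y$ by (\ref{tail}) and (\ref{exit}). Lemma \ref{age} gives
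\[
\int_H(1+\mathcal D)\one_{\tau_*>n}\dd\nu\lesssim\frac1n\int_{\mathcal A}q\,(1+\mathcal D_+)\dd\nu\lesssim n^{-2}.
\]

Next we distribute $(\tau_*-n)_+$ over the middle third. Fix a smooth $\chi\ge0$ with support in $(\frac13,\frac23)$ and integral one, and put
\[
\phi(u,v)=\Big(1-\frac n{u+v}\Big)_+\chi\Big(\frac u{u+v}\Big),\qquad\Phi(p,u,v)=\int_0^p\phi(u+z,v+p-z)\dd z .
\]
The function $\Phi$ is uniformly Lipschitz, is $O(p)$, and vanishes unless $u+p$ and $v+p$ both exceed $n/3$. As a function of $v$, its derivative has supremum and total variation $O(p/n)$, and the same holds in $u$. We have $(\tau_*-n)_+=\int_0^{\tau_*}\phi(z,\tau_*-z)\dd z$, and the segment attached to an entry contributes $\Phi(p,\tau_-,\tau_+)+O(\one_{\mathcal A})$ to this integral. Therefore
\begin{equation}\label{anchor}
2|\Gamma|P(t)=\int_\Sigma\Phi(p,\tau_-,\tau_+)\dd\nu+O(n^{-2}).
\end{equation}

Let $X_+$ and $X_-$ be independent copies of $X$. For $v\ge0$, the function $\Phi$ is a constant plus a superposition of the functions $(v-T)_+$, of total weight $O(p/n)$. We make three replacements in (\ref{anchor}).
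\begin{enumerate}
\item On each beam of the partition, freeze $p$ and $\tau_-$ at a point of the beam. This costs $O(n^{-2})$ in total, by the estimate used for $\nu(\mathcal A)$. Use Lemma \ref{one} to replace $\tau_+$ by $pX_++B\ln q$, and average over the frozen point. The error is of order $n^{-1}\int qY\one_{\tau_-+q>n/4}\dd\nu\lesssim n^{-2}$.
\item Apply $\iota$, and use Lemma \ref{one} on the plane waves to replace the other time by $pX_-+B\ln q$. The integrand vanishes unless $q(1+X_+)\gtrsim n$, which has probability $O(\pi_n)$. The error is of order $\int_1^\infty q^{-3}(q/n)\pi_n\dd q\lesssim n^{-2}$.
\item Replace $B\ln q$ by $h=B\ln n$. This puts a factor $|\ln(q/n)|$ into the last integral, which remains $O(n^{-2})$. Now $\E\Phi\lesssim p\min(1,(p/n)^3)$, so replacing the density in (\ref{meas}) by $8a^2p^{-3}$ costs $O(n^{-3}\ln n)$.
\end{enumerate}
We arrive at
\begin{equation}\label{model}
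2|\Gamma|P(t)=8a^2\int_0^\infty\E\,\Phi(p,\,pX_-+h,\,pX_++h)\,p^{-3}\dd p+O(n^{-2}).
\end{equation}

This integral can be evaluated exactly. The walk $p\mapsto pA$ has transition density $3p/(8p'^2)$ on $[p/3,3p]$, and so it is reversible with respect to $p^{-3}\mathrm{d}p$. Running it independently in both directions gives a shift-invariant measure on sequences $(p_k)_{k\in\mathbb Z}$. Put $\tau_*=2h+\sum p_k$ and $v_k=h+\sum_{i<k}p_i$, and define
\[
\chi_k=\int_{v_k/\tau_*}^{v_{k+1}/\tau_*}\chi,\qquad
\zeta_k=\Big(\sum_{i\ge k}p_i+2h-n\Big)_+-\Big(\sum_{i>k}p_i+2h-n\Big)_+ .
\]
For $n>3h$ we have $\sum\zeta_k=(\tau_*-n)_+$, and $\sum\chi_k=1$ whenever $\tau_*>n$. The integrand of (\ref{model}) is $\chi_0\sum\zeta_k$. By shift invariance it has the same integral as $\zeta_0\sum\chi_k=\zeta_0$. Equation (\ref{basic}) now gives
\begin{equation}\label{arc}
2|\Gamma|P(t)=8a^2\,\frac{\E[(1+X)^2-X^2]}{2(n-2h)}+O(n^{-2})=\frac{1+\kappa}{1-\kappa}\;\frac{8a^2}{t-4B\ln t}+O(t^{-2}).
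\end{equation}

\section{Result}

Only the integral (\ref{I}) is left. By (\ref{Ac}) and partial fractions, its integrand equals $k_0+k_1A(s)+k_2A(3s)$ on each of six intervals:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
s&[0,\frac29]&[\frac29,\frac13]&[\frac13,\frac59]&[\frac59,\frac23]&[\frac23,\frac89]&[\frac89,1]\\ \hline
k_0&\frac23&\frac{19}{24}&\frac23&\frac{19}{24}&-\frac{11}{24}&-\frac13\\
k_1&-1&\frac5{52}&0&\frac{21}{20}&\frac{83}{56}&\frac52\\
k_2&-1&-\frac{379}{312}&-\frac23&-\frac{139}{120}&-\frac{109}{84}&-\frac32
\end{array}
\]
Integration gives
\begin{equation}\label{Ivalue}
I=\frac13-\frac{96193}{87360}\ln3-\frac5{208}\ln5+\frac{21}{80}\ln7+\frac{855}{5824}\ln19\approx0.0280 .
\end{equation}
Expanding (\ref{flat}) and (\ref{arc}), and restoring $r$ by scaling, we have proved the following.

\begin{theorem}
Let $a,r>0$, and let $t\to\infty$ with the hole fixed.

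\emph{(I)} Let the hole be an interval $(h_1,h_2)$ of a straight side, with $-a<h_1<h_2<a$. There is $K$ such that, whenever the distance from $t$ to $2r\mathbb Z$ is at least $K/t$,
\begin{equation}\label{resI}
P(t)=\frac{C_{\rm I}}t+\frac{2rC_{\rm I}}{t^2}\left(\frac{76+49\ln3}{32+24\ln3}+\Big\{\frac t{2r}\Big\}\right)+O(t^{-3}).
\end{equation}
Here $\{\cdot\}$ is the fractional part, and $C_{\rm I}$ is the constant of Ref.~\cite{DG},
\[
C_{\rm I}=\frac{(4+3\ln3)\big((a+h_1)^2+(a-h_2)^2\big)}{4(4a+2\pi r)} .
\]

\emph{(II)} Let the hole be a nonempty finite union of open intervals on the arcs, whose closures contain no junction. Then
\begin{equation}\label{resII}
P(t)=\frac{C_{\rm II}}t+4BrC_{\rm II}\,\frac{\ln(t/r)}{t^2}+O(t^{-2}),
\end{equation}
where, with $I$ given by (\ref{Ivalue}),
\[
C_{\rm II}=\frac{4+3\ln3}{4-3\ln3}\;\frac{4a^2}{4a+2\pi r},\qquad
B=\frac1{5\ln3-4}\left(\frac92+\frac38\ln3+\frac{6I}{4-3\ln3}\right)\approx3.45 .
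\]
\end{theorem}

Since $P$ is monotone, it lies between the neighbouring values of (\ref{resI}) in the short intervals that part (I) excludes. The limit points of $t^2(P(t)-C_{\rm I}/t)$ therefore fill exactly the interval $[2rC_{\rm I}\omega,\,2rC_{\rm I}(\omega+1)]$, with $\omega\approx2.224$ as in (\ref{omega}). In particular, equation (33) of Ref.~\cite{DG} holds for no constant $D$. It does hold after averaging $P(t)-C_{\rm I}/t$ over one period, and then $D=rC_{\rm I}(2\omega+1)$.

\section{Conclusion and Discussion}

The two positions of the hole give the same power law, but corrections of different orders. With a hole on a straight side, all long-lived particles keep nearly the same period $2r$ between collisions. They escape in bursts, and by (\ref{flat}) the survival probability is a staircase up to $O(t^{-3})$.

With holes on the arcs, neither of the first two terms depends on the number, size or position of the holes. Formula (\ref{B}) has a simple reading. An excursion of duration $t$ makes about $(2/\gamma)\ln t$ cap visits, and each adds a mean time $2r\gamma B$. Most of this time is spent inside the caps. The part containing $I$ comes from the two turning points of $A(s)$, where successive phases are correlated, much as in the Rechester--White correction to diffusion in the standard map \cite{RW}. Independent uniform phases would give (\ref{B}) without $I$, that is, about $3.29$ in place of $3.45$.

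Several questions remain. We have not determined the term of order $t^{-2}$ in (\ref{resII}), which is the first that can depend on the holes. Our error bounds are not uniform as the hole shrinks or approaches a junction, so they do not describe the crossover from exponential decay. It would also be natural to apply sections V and VI to other stadium-like tables, where the angle changes by a different law at each visit \cite{Det}.

\begin{thebibliography}{99}
\bibitem{Bu79} L. A. Bunimovich, \emph{On the ergodic properties of nowhere dispersing billiards}, Commun. Math. Phys. \textbf{65}, 295 (1979).
\bibitem{CM} N. Chernov and R. Markarian, \emph{Chaotic Billiards} (American Mathematical Society, 2006).
\bibitem{Lee} K.-C. Lee, Phys. Rev. Lett. \textbf{60}, 1991 (1988).
\bibitem{AHO} D. N. Armstead, B. R. Hunt and E. Ott, \emph{Power-law decay and self-similar distributions in stadium-type billiards}, Physica D \textbf{193}, 96 (2004).
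\bibitem{Mar} R. Markarian, \emph{Billiards with polynomial decay of correlations}, Ergodic Theory Dynam. Systems \textbf{24}, 177 (2004).
\bibitem{CZ05} N. Chernov and H.-K. Zhang, \emph{Billiards with polynomial mixing rates}, Nonlinearity \textbf{18}, 1527 (2005).
\bibitem{CZ08} N. Chernov and H.-K. Zhang, \emph{Improved estimates for correlations in billiards}, Commun. Math. Phys. \textbf{277}, 305 (2008).
\bibitem{BG} P. B\'alint and S. Gou\"ezel, \emph{Limit theorems in the stadium billiard}, Commun. Math. Phys. \textbf{263}, 461 (2006).
\bibitem{DG} C. P. Dettmann and O. Georgiou, \emph{Survival probability for the stadium billiard}, Physica D \textbf{238}, 2395 (2009); arXiv:0812.3095.
\bibitem{DGlater} C. P. Dettmann and O. Georgiou, \emph{Transmission and reflection in the stadium billiard: time-dependent asymmetric transport}, arXiv:1006.1316; \emph{Open mushrooms: stickiness revisited}, arXiv:1011.0782; \emph{Quantifying intermittency in the open drivebelt billiard}, arXiv:1111.7124.
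\bibitem{Det} C. P. Dettmann, \emph{Recent advances in open billiards with some open problems}, arXiv:1007.4166.
\bibitem{Su} Y. Su, \emph{Polynomial escape rates via maximal large deviations}, arXiv:2404.09076.
\bibitem{BS} L. A. Bunimovich and Y. Su, \emph{Which subsets and when orbits prefer to visit in multidimensional non-Markovian non-uniformly expanding systems}, arXiv:2412.04615.
\bibitem{CD} N. Chernov and D. Dolgopyat, \emph{Brownian Brownian motion I}, Mem. Amer. Math. Soc. \textbf{198}, no. 927 (2009).
\bibitem{CZ07} N. Chernov and H.-K. Zhang, \emph{Regularity of Bunimovich's stadia}, Regul. Chaotic Dyn. \textbf{12}, 335 (2007).
\bibitem{RW} A. B. Rechester and R. B. White, \emph{Calculation of turbulent diffusion for the Chirikov--Taylor model}, Phys. Rev. Lett. \textbf{44}, 1586 (1980).
\end{thebibliography}

\end{document}
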